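\documentclass[paper=a4]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\def\P{\mathbb P}\def\C{\mathbb C}\def\D{\mathbb D}\def\eps{\epsilon}
\newcommand{\ci}{\mathrm{i}}
\DeclareMathOperator{\adj}{adj}
\title{Closed 6R Linkages of Genus at Least Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We classify the closed 6R linkages that have a configuration curve of
genus at least two. They fall into four classes, given by conditions on
the position of the axes. In the class without special triples of
axes, the quad polynomials have at least nine common roots. We also
construct real linkages of genus two in which all offsets are nonzero,
and a linkage of genus three with a single Bennett triple.
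\end{abstract}

\section*{Introduction}

The subject of this paper is the classification of mobile closed
chains with revolute joints. For five joints it is complete:
apart from degenerate cases there is only Goldberg's linkage. This
theorem of Karger \cite{K} is the main application of the theory of
bonds in \cite{HSS}. Loops with $n\ge6$ joints and mobility at least
$n-4$ were classified in \cite{GLS}. For six joints and mobility one the
problem is open. Heged\"us, Li, Schicho and Schr\"ocker \cite{HLSS} proved
that the configuration curve has genus at most five, and they
classified the linkages of genus four and five.

Theorem~\ref{thm:main} extends the classification to every genus
$g\ge2$. Parallel axes are allowed, and the configuration set may have
further components. We separate the cases by coupling dimensions, as in
\cite{HLSS}, and we use the quad polynomials of \cite{HLSS,LS}. The
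additional tool is a relation between three points of order at most
two in the Jacobian.

Two further kinds of linkages come out of this analysis. In
\cite{HLSS} it is asked whether Wohlhart's partially symmetric linkage
is the only one of genus three with opposite coupling dimensions six
and eight. Example~\ref{ex:three} shows that it is not.
Theorem~\ref{thm:two} gives linkages of genus two without zero offsets
and without parallel consecutive axes. We know of no earlier example,
and two is the largest genus such a linkage can have. Mobility is
proved by comparing the bonds with the sixteen solutions of inverse
kinematics; for the use of boundary points in such arguments, compare
\cite{S}.

\section{Linkages}

We describe a closed 6R linkage with oriented axes $h_1,\dots,h_6$ by its
Denavit--Hartenberg parameters: the angle $\alpha_i$ and the signed
distance $d_i$ between $h_i$ and $h_{i+1}$, and the offset $s_i$ on
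$h_i$. Indices are read modulo six, and consecutive axes are distinct.
We put $c_i=\cos\alpha_i$ and, unless the two axes are parallel,
$b_i=d_i/\sin\alpha_i$ and $f_i=b_ic_i$.

Let $\D=\C[\eps]/(\eps^2)$. Complex dual quaternions are $2\times2$
matrices over $\D$. We index rows and columns by signs $\pm$. Set
\[
A_i=\begin{pmatrix}\cos\frac{\alpha_i+\eps d_i}2&\ci\sin\frac{\alpha_i+\eps d_i}2\\
\ci\sin\frac{\alpha_i+\eps d_i}2&\cos\frac{\alpha_i+\eps d_i}2\end{pmatrix},\qquad
Z_i=\begin{pmatrix}w_i(1+\frac{\ci\eps s_i}2)&0\\0&w_i^{-1}(1-\frac{\ci\eps s_i}2)\end{pmatrix},
\]
where $z_i=w_i^2=e^{\ci\theta_i}$ encodes the joint angle. The
configuration set $K\subset(\C^*)^6$ consists of all $(z_1,\dots,z_6)$ with
\begin{equation}\label{eq:close}
MN=\pm1,\qquad M=Z_1A_1Z_2A_2Z_3,\quad N=A_3Z_4A_4Z_5A_5Z_6A_6.
\end{equation}
It is invariant under the conjugation $z_i\mapsto1/\overline{z_i}$, whose
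fixed points are the real configurations. A \emph{configuration curve}
is a one-dimensional irreducible component of $K$ with infinitely many
real points. Genus, divisors and degrees of functions refer to its
smooth projective model. We often use that on a curve of genus at least
two, any two functions of degree two differ by a M\"obius
transformation.

For a unit $x=x_0+\eps x_1$ of $\D$, put $\delta(x)=x_1/x_0$. Then
$\delta(xy)=\delta(x)+\delta(y)$, and for non-parallel axes
\begin{equation}\label{eq:delta}
2\delta\bigl((A_i)_{\lambda\mu}\bigr)=f_i-\lambda\mu b_i.
\end{equation}

The \emph{coupling space} $L_{123}$ is the linear span of all values of
$M$, and $l_{123}$ is its dimension \cite{HSS}. The four entries of $M$
contain different monomials in $w_1,w_3$. Hence $L_{123}$ is the direct
sum of four subspaces of $\D$, each spanned by the two coefficients of
an entry $(A_1Z_2A_2)_{\lambda\mu}$. If exactly one of $h_1,h_3$ is
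parallel to $h_2$, these coefficients are independent. If neither is,
they are dependent precisely when $\ci s_2=\lambda b_1+\mu b_2$. Thus
$l_{123}=4$ if the axes are \emph{concurrent} (all parallel or through one
point), $l_{123}=6$ if they form a \emph{Bennett triple}
($s_2=0$, $b_1=\pm b_2\ne0$), and $l_{123}=8$ otherwise. We orient a
Bennett triple so that $b_1=b_2$.

The first lemma is a version of arguments in \cite{HLSS} that applies
to a single component.

\begin{lem}\label{lem:span}
Let $l_{123},l_{456}\ge6$, and let $C$ be a configuration curve of
genus at least two. Then $z_4,z_5,z_6$ generate its function field, and
the values of $M$ on $C$ span a vector space of dimension at least five.
In particular, no $z_i$ is constant on $C$.
\end{lem}

\begin{proof}
If $l_{123}=8$, then $M$ identifies $(\C^*)^3$ with an open part of a
Segre variety $X\subset\P^7$. If $l_{123}=6$, there are linear forms
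$\psi,\psi'$ and linear coordinates in which $M$ reads
\[
p=w_1w_3\,\mathbf w,\quad q=\frac{\mathbf w}{w_1w_3},\quad
r=\frac{w_1}{w_3}\psi(\mathbf w),\quad r'=\frac{w_3}{w_1}\psi'(\mathbf w),
\qquad \mathbf w=(w_2,w_2^{-1}).
\]
Define $X$ by $p_+q_-=p_-q_+$ and $rr'=\psi(p)\psi'(q)$. Away from
$\psi=\psi'=0$, the map $M$ is an isomorphism onto an open part of $X$.
Its inverse is given by $z_2=p_+/p_-$, $z_1z_3=p_+/q_+$, and
$z_3=\psi(p)/r$ or $z_3=r'/\psi'(q)$. Where $\psi=\psi'=0$, the axes
$h_1,h_3$ coincide. A one-dimensional component of $K$ inside this locus
is the rotation about the common axis, so it is not $C$.

In the same way $N^{-1}=\adj N$ gives a variety $Y$. Hence $C$ is
birational to a component of $X\cap Y$, and the first claim follows.
The set $X\cap Y$ is cut out by quadrics. A curve that is a component of
an intersection of quadrics in $\P^3$ is a line, a conic, or a space
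curve of degree at most four. Its genus is at most one, which proves the
second claim. If some $z_i$ were constant, $M$ or $N$ would stay in a
space of dimension four.
\end{proof}

\section{Special triples of axes}

\subsection{Concurrent triples}

Let $h_1,h_2,h_3$ be concurrent. Denote by $O$ their common point or, if
they are parallel, an oriented plane orthogonal to them. Choose an
origin on $h_5$. The \emph{profile} of a point consists of its height
along $h_5$ and its squared distance from the origin. The profile of a
plane consists of the component of its unit normal along $h_5$ and its
signed distance from the origin. The profile determines the orbit under
rotations about $h_5$. It is an affine function of
$(\cos\theta_4,\sin\theta_4)$ when $O$ turns about $h_4$, so it traces
an ellipse, a segment or a point. Turning $O$ about $h_6$ gives a
second \emph{profile curve}.

\begin{lem}\label{lem:four}
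If there is a configuration curve $C$ of genus at least two, the two
profile curves are the same ellipse or overlapping segments.
\end{lem}

\begin{proof}
The profile of $O$ in any real configuration lies on both curves. So
it suffices to show that it is not constant on $C$. Suppose it is. A
non-trivial orbit about $h_4$ or $h_6$ is not an orbit about $h_5$.
Hence each of the joints 4 and 6 is frozen on $C$ or has rotations that
fix $O$. The same then holds for joint 5. Thus $C$ is a component of the
configuration set of a spherical or planar loop. With $n$ joints, such
components have dimension at least $n-3$. Hence $n\le4$, and the genus
is at most one.
\end{proof}

\subsection{Bennett triples}

Let $l_{123}=6$ and $l_{456}=8$. By \eqref{eq:delta}, the condition
$N^{-1}\in L_{123}$ is the vanishing of the two forms
\[
\Phi_\lambda=\text{dual part of }
\Bigl(1-\frac\eps2\bigl(f_1+f_2+\ci\lambda(s_1-s_3)\bigr)\Bigr)N_{\lambda,-\lambda}.
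\]
They are linear in each pair $(w_j,w_j^{-1})$, $j=4,5,6$. They are
linearly independent because $l_{456}=8$. We put
$\varphi=f_3+f_4+f_5+f_6-f_1-f_2$ and
$\gamma_{\lambda\nu}=(\lambda+c_4)(\nu+c_5)$.

\begin{lem}\label{lem:six}
If there is a configuration curve $C$ of genus at least two, then
$\Phi_+$ and $\Phi_-$ have an irreducible common factor that involves
exactly the joints 4 and 6. If no consecutive axes are parallel, then,
after possibly reversing $h_5$, either
\begin{equation}\label{eq:W}
\begin{gathered}
s_4=s_6=0,\quad s_3=s_1+s_5,\quad b_3=b_4,\quad b_5=-b_6,\\
c_1=-c_2,\quad c_3=-c_4,\quad c_5=c_6,
\end{gathered}
\end{equation}
or there is a real $k\ne0$ such that, for all signs $\lambda,\nu$,
\begin{equation}\label{eq:new}
\begin{gathered}
s_4=s_5=s_6=0,\quad s_1=s_3,\quad
\varphi-\lambda b_3+\nu b_6=(\lambda b_4+\nu b_5)\frac{\gamma_{\lambda\nu}+k}{\gamma_{\lambda\nu}-k},\\
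\frac{(1+\lambda c_3)(1+\lambda c_4)(1+\nu c_5)(1-\nu c_6)}{(\gamma_{\lambda\nu}-k)^2}
\ \text{ is invariant under }(\lambda,\nu)\mapsto(-\lambda,-\nu).
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
Let $G=\gcd(\Phi_+,\Phi_-)$. If $G$ did not vanish on $C$, the coprime
forms $\Phi_\pm/G$ would. By B\'ezout's theorem, $z_4,z_5,z_6$ would have
degree at most two and could not generate the function field. So $G$
vanishes on $C$. It does not involve all three joints, since
$\Phi_+,\Phi_-$ are independent. As no joint is frozen, $G$ is
irreducible and involves exactly two.

Suppose that it does not involve joint 6. Then the span of $\Phi_\pm$ is
invariant under rescaling $w_6$. Hence the space of matrices on which
$\Phi_\pm$ vanish is invariant under right multiplication by
$R=A_6^{-1}\operatorname{diag}(w,w^{-1})A_6$. This space contains all
diagonal matrices, and its $(+,-)$ entries are complex multiples of one
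unit. This forces $R_{+-}=0$, that is, $h_6$ and $h_1$ coincide. So $G$
involves joint 6, and likewise joint 4.

Now assume that no consecutive axes are parallel. By \eqref{eq:delta},
the coefficient of $w_4^\lambda w_5^\mu w_6^\nu$ in $2\Phi_+$ is
$\pi_{\lambda\mu\nu}(E_{\lambda\nu}+\mu F_{\lambda\nu})$. Here
$\pi_{\lambda\mu\nu}$ is the primal part of
$(A_3)_{+\lambda}(A_4)_{\lambda\mu}(A_5)_{\mu\nu}(A_6)_{\nu-}$, and
\[
E_{\lambda\nu}=\varphi+\ci(s_3-s_1)+\lambda(\ci s_4-b_3)+\nu(\ci s_6+b_6),\qquad
F_{\lambda\nu}=\ci s_5-\lambda b_4-\nu b_5\ne0.
\]
The quotient $\pi_{\lambda+\nu}/\pi_{\lambda-\nu}$ is a constant multiple
of $\gamma_{\lambda\nu}$. Since $G$ divides $\Phi_+$, the arrays
$\gamma(E+F)$ and $E-F$ are proportional; products are entrywise.
For real angles $\Phi_-=-\overline{\Phi_+}$, so $G$ is self-conjugate up
to a scalar. Its coefficients therefore satisfy
\[
|G_{\lambda\nu}|=|G_{-\lambda,-\nu}|,\qquad
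\chi(G):=\frac{G_{++}G_{--}}{G_{+-}G_{-+}}>0
\]
whenever they are nonzero.

If $E=\pm F$, we reverse $h_5$ if necessary so that $E=F$. Then
$G_{\lambda\nu}=\pi_{\lambda+\nu}F_{\lambda\nu}$, and the condition on
absolute values gives $c_3=-c_4$, $c_5=c_6$. Together with $E=F$, this
yields \eqref{eq:W}.

Otherwise $\gamma(E+F)=k(E-F)$ with $k\in\C^*$. Then
$\gamma_{\lambda\nu}\ne k$ and
\[
E=-F\,\frac{\gamma+k}{\gamma-k},\qquad
G_{\lambda\nu}=\frac{\pi_{\lambda-\nu}\gamma_{\lambda\nu}F_{\lambda\nu}}{\gamma_{\lambda\nu}-k}.
\]
Put $\Gamma=(1-c_4^2)(1-c_5^2)$ and $T=(\Gamma+k^2)/(2k)-c_4c_5$. From
$\chi(G),\chi(F)>0$ we get $\chi(\gamma-k)=(T-1)/(T+1)>0$. So $T$ is
real and $|T+c_4c_5|>1-|c_4c_5|\ge\sqrt\Gamma$. It follows that $k$ is
real and $k^2\ne\Gamma$. The imaginary part of
$\sum\lambda\nu E_{\lambda\nu}=0$ now reads $s_5(\Gamma-k^2)=0$. Hence
$s_5=0$ and $E$ is real. This gives the first line of \eqref{eq:new}. The
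second line is the condition on absolute values.
\end{proof}

Equations \eqref{eq:W} describe Wohlhart's partially symmetric linkage
\cite{W}, which has three Bennett triples. The second family also
contains linkages of genus three.

\begin{example}\label{ex:three}
Let all offsets be zero, $(b_i)=(5,5,1,4,8,7)$, and
$(c_i)=(\frac35,-\frac35,0,0,0,0)$, with $\sin\alpha_i>0$. There is only
one Bennett triple, and \eqref{eq:new} holds with $k=-\frac13$. The
equation $G=0$ is $\tan\frac{\theta_4}2\tan\frac{\theta_6}2=5$. We have
$M_{++}=w_1w_3(\frac45\ci\sin\frac{\theta_2}2-4\eps\cos\frac{\theta_2}2)$.
Hence, on $G=0$, the loop closes if and only if $N_{--}=m+\eps m'$
satisfies $25|m|^2+|m'|^2=16$. With $t=\tan\frac{\theta_4}2$ this becomes
\[
(13+5\cos\theta_5)(9t^4+130t^2+25)=32(t^2+1)(t^2+25).
\]
The curve is a double cover of the $t$-line, branched at the eight simple
roots of $(5t^4+26t^2-75)(65t^4+754t^2-175)$. So its genus is three. It has
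real points for all $t$ near $1$.\hfill$\diamond$
\end{example}

\section{Bonds}

In this section, all six coupling dimensions $l_{i,i+1,i+2}$ equal eight.

\subsection{Quad polynomials}

We derive the quad polynomials of \cite{HLSS,LS} in the form we need.
Replace $(w_i,w_i^{-1})$ by homogeneous coordinates $(x_i^+:x_i^-)$, and
write $Z_i=\operatorname{diag}(\hat x_i^+,\hat x_i^-)$. Then $M$ and
$\adj N$ embed $(\P^1)^3$ as Segre varieties $X$ and $Y$ in the Study
quadric $S\subset\P^7$, on which the determinant has zero dual part.
Their intersection number in $S$ is $16$ \cite[Chapter~11]{Se}. We regard
the scheme $\mathcal K=X\cap Y$ as a subscheme of $(\P^1)^6$. Its points
outside $K$ will be called \emph{bonds}, even if they are isolated.

With $P=A_1Z_2A_2Z_3A_3$ and $P'=A_4Z_5A_5Z_6A_6$, the equations of
$\mathcal K$ are
\begin{equation}\label{eq:entries}
\hat x_1^\lambda P_{\lambda\mu}=\tau\lambda\mu\,\hat x_4^{-\mu}P'_{-\mu,-\lambda}
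\qquad(\lambda,\mu=\pm)
\end{equation}
for some $\tau\in\C^*$. Because $l_{123}=l_{234}=8$, each row and each
column of $P$ embeds $\P^1\times\P^1$ as a quadric in $\P(\D^2)=\P^3$.
In particular, no row or column ever vanishes. For the same reason, no
entry of $P$ vanishes identically for a fixed value of $z_2$ or of $z_3$.
So the line $P_{\lambda\mu}=0$ is not contained in the quadric of row
$\lambda$. The equation of the quadric restricts to a nonzero binary
quadratic form $Q_1^{\lambda\mu}$ in the two components of
$(1+\ci\eps\lambda s_1/2)P_{\lambda,-\mu}$. This is the \emph{quad
polynomial}. We define $Q_i^{\lambda\mu}$ by shifting indices, and we put
\[
\kappa_i^+=\deg\gcd(Q_i^{++},Q_{i+3}^{++}),\qquad
\kappa_i^-=\deg\gcd(Q_i^{+-},Q_{i+3}^{-+})\qquad(i=1,2,3).
\]
Changing both signs amounts to conjugation. For a curve component $C$ of
$K$, real or not, we put $k_i^\pm=\frac12\deg(z_iz_{i+3}^{\pm1})$.

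\begin{lem}\label{lem:bonds}
\begin{enumerate}[label=\alph*)]
\item There are only finitely many bonds, and $\dim K\le1$.
\item On $C$ we have $\deg z_i=\deg z_{i+3}=k_i^++k_i^-$. The sum of
$k_i^\pm$ over all curve components is at most $\kappa_i^\pm$.
\item The divisors of $z_iz_{i+3}$ and $z_i/z_{i+3}$ are divisible by two.
Their halves define the same class $\eta_i\in\operatorname{Pic}^0(C)$, and
$2\eta_i=\eta_1+\eta_2+\eta_3=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider a bond with $x_1^{-\lambda}=0$. Column $\lambda$ of $P'$ is nonzero,
so \eqref{eq:entries} gives $x_4^{-\mu}=0$ for one sign $\mu$, and then
$P_{\lambda\mu}=P'_{\mu\lambda}=0$. Consequently $P_{-\lambda,\mu}$ and
$P'_{-\mu,\lambda}$ are nonzero. By the entry $(-\lambda,\mu)$ of
\eqref{eq:entries}, $x_1^{-\lambda}$ and $x_4^{-\mu}$ generate the same
ideal in the local ring of $\mathcal K$. The remaining entry says that
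$\hat x_1^\lambda P_{\lambda,-\mu}$ and $\hat x_4^\mu P'_{\mu,-\lambda}$ are
proportional. Hence the subscheme $x_1^{-\lambda}=x_4^{-\mu}=0$ of
$\mathcal K$ is isomorphic to the scheme
$Q_1^{\lambda\mu}=Q_4^{\mu\lambda}=0$. The joints 1 and 4 can be
exchanged in this argument.

Where $Z_1,Z_4$ are invertible, $\mathcal K$ agrees with the scheme
obtained by shifting all indices by one. Repeating the argument twice, we
find that the bonds are finite in number. Since $K$ is affine, a) follows.

On $C$, the orders of $z_i$ and $z_{i+3}$ agree up to sign at every point.
So the two divisors in c) are even, and their halves differ by the divisor
of $z_{i+3}$. Moreover, $k_i^\pm$ counts the poles of $z_i$ at which
$z_{i+3}^{\pm1}=\infty$. Summed over all components, this is the length of a
subscheme of the above scheme of common roots, which proves b). Finally,
multiplying \eqref{eq:close} by $w_1\cdots w_6$ shows that $z_1\cdots z_6$
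is a square in the function field. Thus $\eta_1+\eta_2+\eta_3=0$.
\end{proof}

\begin{lem}\label{lem:roots}
Suppose that no consecutive axes are parallel. Put $x=s_2+\ci\lambda b_1$
and $y=s_3+\ci\mu b_3$. In the coordinate $-2\ci\delta$, the roots of
$Q_1^{\lambda\mu}$ are
\begin{equation}\label{eq:roots}
\lambda s_1-\ci(f_1-f_3)+\ell,\qquad
\ell^2=(\ell_1^{\lambda\mu})^2:=x^2+y^2+2c_2xy+d_2^2.
\end{equation}
The corresponding zero of $P_{\lambda\mu}$ has the finite, nonzero coordinates
\begin{equation}\label{eq:z}
z_2=\ci\lambda\Bigl(\tan\frac{\alpha_1}2\Bigr)^{\lambda}\frac{(b_2+\ci y)\sin\alpha_2}{\ell-x-c_2y},\qquad
z_3=-\ci\mu\Bigl(\tan\frac{\alpha_3}2\Bigr)^{\mu}\frac{(b_2+\ci x)\sin\alpha_2}{\ell+y+c_2x}.
\end{equation}
\end{lem}

\begin{proof}
Let $r$ be the primal part of row $\lambda$ of $A_1Z_2$, and $v_\mu$ the primal
part of column $\mu$ of $A_2Z_3A_3$. By \eqref{eq:delta},
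\[
P_{\lambda\mu}=\Bigl(1+\eps\frac{f_1+f_3}2\Bigr)r\Bigl(1+\frac{\ci\eps}2V\Bigr)v_\mu,\quad
V=\begin{pmatrix}x+c_2y&(b_2-\ci y)\sin\alpha_2\\(b_2+\ci y)\sin\alpha_2&-x-c_2y\end{pmatrix}.
\]
This vanishes if and only if $rv_\mu=0$ and $rV=\ell r$ for an eigenvalue
$\ell$ of $V$. The eigenvalues are as stated. The eigenvector equation
gives $z_2$, and transposition gives $z_3$. The numbers $b_2\pm\ci x$ and
$b_2\pm\ci y$ are nonzero because the coupling dimensions are eight, so the
denominators are nonzero as well. In $P_{\lambda,-\mu}$, the number $y$ is
replaced by $y-2\ci\mu b_3$. At our point, the coefficient of $y$ in
$rVv_{-\mu}/rv_{-\mu}$ is $-\mu c_3$. Hence
$2\delta(P_{\lambda,-\mu})=f_1-f_3+\ci\ell$.
\end{proof}

\subsection{Nine bonds}

\begin{lem}\label{lem:nine}
Let $C$ be a configuration curve of genus $g\ge2$. Then
$\max(k_i^+,k_i^-)=2$ for each $i$, and $\sum_{i=1}^3(k_i^++k_i^-)\ge9$.
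If $g\ge3$, then $k_i^+=k_i^-=2$ for at least two indices $i$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:span}, $\deg z_i\ge2$. If $k_i^+=k_i^-=1$, then $z_i$ and
$z_iz_{i+3}$ both have degree two, so they have the same ramification points.
But the double pole of the second is a simple pole of the first. This proves
the first claim.

If $\deg z_i=2$, one of $z_iz_{i+3}^{\pm1}$ is constant, and $\eta_i=0$.
Suppose this happens for two indices. Then all $\eta_i$ vanish, so every
$z_iz_{i+3}^{\pm1}$ is the square of a function of degree at most two. All
$z_i$ then lie in the rational subfield generated by one function of degree
two, which is absurd. So at most one of $z_1,z_2,z_3$ has degree two.

If $\deg z_i=3$, one of $z_iz_{i+3}^{\pm1}$ has a divisor $2W_i-2W_i'$. A curve
with functions of degrees two and three has genus at most two. This proves
the last claim.

It remains to exclude the degrees $(2,3,3)$ for $(z_1,z_2,z_3)$. In that case
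$\eta_2=\eta_3$, so $W_2+W_2'$ and $W_3+W_3'$ are linearly equivalent. They
are sums of two distinct Weierstrass points, hence equal. So
$z_2,z_3,z_5,z_6$ all lie in $\{0,\infty\}$ at $W_2$. By the proof of
Lemma~\ref{lem:bonds}, an entry of $A_2Z_3A_3Z_4A_4$ vanishes there. Up to a
unit, it is the product of an entry of $A_2$ and an entry of $A_3Z_4A_4$.
The latter is nonzero because $l_{345}=8$. So the former is not a unit, that
is, $h_2\parallel h_3$. In the same way $h_5\parallel h_6$, and hence
$d_5\ne0$.

Let $\mathbf p_i$ and $\mathbf n_i$ be the unit vectors along the axes and
the common normals. Closure implies
\[
\sum_{i=1}^6(s_i\mathbf p_i+d_i\mathbf n_i)\cdot\mathbf p_3=0.
\]
As $\mathbf p_3=\pm\mathbf p_2$, all terms except
$d_5\mathbf n_5\cdot\mathbf p_3$ are linear combinations of
$1,z_1^{\pm1},z_4^{\pm1}$. The remaining term has exponents between $-1$ and
$1$ in $z_4$ and $z_5$. It does involve $z_5$, because $h_3,h_4,h_5$ are not
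all parallel. Since $z_1$ is a constant multiple of $z_4^{\pm1}$, we obtain
a nonzero relation of bidegree at most $(2,2)$ between $z_4$ and $z_5$.
But these functions have the coprime degrees two and three, so their minimal
relation has degree three in $z_4$. This is a contradiction.
\end{proof}

\section{Classification of closed 6R chains of genus at least two}

\begin{thm}\label{thm:main}
Suppose that a closed 6R linkage has a configuration curve of genus $g\ge2$.
After shifting indices and reorienting axes, one of the following holds.
\begin{enumerate}[label=\alph*)]
\item The axes $h_1,h_2,h_3$ are concurrent, and the two profile curves are
the same ellipse or overlapping segments.
\item The linkage is a Dietmaier linkage: $l_{123}=l_{456}=6$, and the spans
of $M$ and $N^{-1}$ intersect in dimension at least five.
\item We have $l_{123}=6$ and $l_{456}=8$, and $\Phi_+,\Phi_-$ share an
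irreducible factor in the joints 4 and 6. Without parallel consecutive axes,
the linkage is Wohlhart's linkage \eqref{eq:W} or belongs to the family
\eqref{eq:new}.
\item All coupling dimensions $l_{i,i+1,i+2}$ are eight,
$\max(\kappa_i^+,\kappa_i^-)=2$ for $i=1,2,3$, and
$\sum_{i=1}^3(\kappa_i^++\kappa_i^-)\ge9$. If $g\ge3$, then
$\kappa_i^+=\kappa_i^-=2$ for at least two indices.
\end{enumerate}
Conversely, suppose that all $l_{i,i+1,i+2}$ are eight, no consecutive axes
are parallel, and $\sum(\kappa_i^++\kappa_i^-)\ge9$. Then the complex
configuration set has dimension one.
\end{thm}

\begin{proof}
If some triple is concurrent, Lemma~\ref{lem:four} gives a). If none is, but
there is a Bennett triple, the opposite triple has coupling dimension six or
eight. Then Lemma~\ref{lem:span} gives b), or Lemma~\ref{lem:six} gives c).
The identification of b) with Dietmaier's family is from \cite{HLSS}. In the
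remaining case, Lemmas~\ref{lem:bonds} and~\ref{lem:nine} give d).

For the converse, \eqref{eq:z} shows that the bonds belonging to different
pairs of opposite joints are distinct. So $\mathcal K$ contains a subscheme of
length $2\sum(\kappa_i^++\kappa_i^-)\ge18$. If $\mathcal K$ were finite, its
length would be $16$, because $X$, $Y$ and $S$ are smooth. Now apply
Lemma~\ref{lem:bonds}.a).
\end{proof}

Hooke's linkage, Dietmaier's linkage and Bricard's orthogonal linkage give
genus five in the classes a), b) and d) \cite{HLSS}. Class c) contains
Example~\ref{ex:three}.

\begin{cor}\label{cor}
If no consecutive axes are parallel and no offset vanishes, every
configuration curve has genus at most two. In genus two, all $z_i$ have
degree three.
\end{cor}

\begin{proof}
All coupling dimensions are eight. By \eqref{eq:roots},
$\kappa_i^\pm=2$ implies $s_i=\pm s_{i+3}$. So
$\kappa_i^++\kappa_i^-\le3$, and Lemma~\ref{lem:nine} applies.
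\end{proof}

\section{Linkages of genus two}

We show that the bound in Corollary~\ref{cor} is attained. The following
Cayley--Bacharach property lets us prescribe only eight pairs of bonds.

\begin{lem}\label{lem:cb}
Suppose that $\mathcal K$ consists of sixteen distinct points. A form of degree
$(1,\dots,1)$ on $(\P^1)^6$ that vanishes at fifteen of them vanishes at the
last one.
\end{lem}

\begin{proof}
The normal bundle of the diagonal $\Delta\subset S\times S$ has determinant
$\mathcal O_S(6)$. Hence
$\mathcal Ext^6(\mathcal O_\Delta,\mathcal O(-3,-3))\cong\mathcal O_\Delta$.
A generator defines a class in $H^6_\Delta(S\times S,\mathcal O(-3,-3))$.
Locally, this class is a unit divided by six equations of $\Delta$. Its image
in $H^6(S\times S,\mathcal O(-3,-3))$ is zero, because $\mathcal O_S(-3)$ has
no cohomology.

Restrict the class to $X\times Y$, which meets $\Delta$ transversally in
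$\mathcal K$, and multiply it by the given form $F$. The result has values in
$\mathcal O(-2,-2)$, the canonical bundle of $X\times Y$. Its image in
$H^6(X\times Y,\mathcal O(-2,-2))\cong\C$ is the sum of its local residues
\cite{H}. Thus $\sum_{p\in\mathcal K}a_pF(p)=0$ with all $a_p\ne0$.
\end{proof}

Given real numbers $b,b'$, put $m=b+b'$, $n=bb'$, $e=m-n$ and
$\beta=(b-b')^2$. For unknowns $p,q,H$ we abbreviate
\begin{gather*}
D=mq-p,\qquad r=p-nq,\qquad \omega=\frac{\beta Hp^2}{2(H+\beta)},\\
t=\frac{ep(rq+D)+\omega}{H+r^2},\qquad B=\sqrt{t^2-pt+pq+D}.
\end{gather*}
We impose the three equations
\begin{equation}\label{eq:E}
\begin{aligned}
E_1&:=H(1-q)-eD=0,\\
E_2&:=2H-(m-2)p^2+2n(pq+D)=0,\\
E_3&:=\omega+Hp(1-2q)+H+r^2=0,
\end{aligned}
\end{equation}
and define a linkage, with $\sin\alpha_i>0$, by
\begin{equation}\label{eq:DH}
\begin{gathered}
b_1=b_3=b,\quad b_4=b_6=b',\quad b_2=\frac{p-b(p-t)}B,\quad b_5=\frac{p-b'(p-t)}B,\\
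c_1=c_3=\frac{t-b'q}B,\quad c_4=c_6=\frac{t-bq}B,\quad c_2=b'-1,\quad c_5=b-1,\\
s_1=s_4=\sqrt H,\qquad s_2=s_3=s_5=s_6=\sqrt H/B.
\end{gathered}
\end{equation}
Transposing the closure equation shows that the linkage has the symmetry
\[
\sigma\colon(z_1,\dots,z_6)\mapsto(z_4,z_3,z_2,z_1,z_6,z_5).
\]

\begin{lem}\label{lem:family}
Assume that \eqref{eq:E} holds with $H,B>0$ and all $|c_i|<1$. Then
$\kappa_1^+=\kappa_2^+=\kappa_3^+=2$, $\kappa_2^-=\kappa_3^-=1$, and
$\kappa_1^-\le1$.
\end{lem}

\begin{proof}
Substituting \eqref{eq:DH} into \eqref{eq:roots} gives
$f_1-f_4=f_5-f_2=(b-b')t/B$ and
\[
(\ell_4^{++})^2-(\ell_1^{++})^2=\frac{b-b'}{B^2}E_2,\qquad
(\ell_6^{++})^2-(\ell_3^{++})^2=\frac{b-b'}{B^2}(E_2-2E_1).
\]
Hence $\kappa_1^+=\kappa_3^+=2$. Now regard $t$ as a free variable, and put
\begin{align*}
I&=H(B^2+t-mq)+(rt-epq)(rt-epq+r),\\
J&=(H+r^2)t-ep(rq+D)-\omega.
\end{align*}
The resultant of the monic polynomials $Q_3^{+-}$ and $Q_6^{-+}$ is the
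product of the four numbers $2s_3\pm\ell_3^{+-}\pm\ell_6^{-+}$. Using
$E_1=E_2=0$, it expands to
\[
\frac{16}{B^4}\Bigl((b-b'-\ci\sqrt H)^2I-(H+\beta)J\Bigr).
\]
Our choice of $t$ means $J=0$. Inserting it into $I$ and using $E_1=0$ gives
$(H+r^2)I=\omega E_3=0$. So $\kappa_3^-\ge1$. The symmetry $\sigma$ gives
$\kappa_2^\pm=\kappa_3^\pm$. Finally, $\kappa_i^-\le1$ because the offsets
are nonzero.
\end{proof}

\begin{thm}\label{thm:two}
For every $(b,b')$ near $(\frac32,1)$, the equations \eqref{eq:E} have a
solution for which \eqref{eq:DH} is a real linkage with nonzero offsets and
without parallel consecutive axes. Its configuration set has exactly one
component of positive dimension, and this is a configuration curve of genus two.
\end{thm}

\begin{proof}
\emph{The parameters.} Take $b=\frac32$ and $b'=1$. Then $E_1=E_2=0$ is solved by
\[
p=-\sqrt{\frac{H(4H+25)}{H-7/2}},\qquad q=\frac{p+H}{H+5/2}.
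\]
We find $E_3\approx-0.0011$ for $H=7.6419$ and $E_3\approx0.0009$ for
$H=7.6421$. Choose a zero in between. All decimals below have an error of
less than $10^{-3}$, and we use them only for strict inequalities. These
inequalities and the sign change of $E_3$ persist for nearby $(b,b')$. We get
$B\approx1.567$ and
\[
b_2\approx2.225,\quad b_5\approx-0.671,\quad c_1\approx-0.514,\quad
c_4\approx-0.436,\quad s_1\approx2.764,\quad s_2\approx1.764.
\]
So Lemma~\ref{lem:family} applies.

\emph{The bonds.} We have $(\ell_1^{++})^2\approx6.675+10.585\ci$ and
$(\ell_3^{++})^2\approx3.730+5.235\ci$. Both are nonzero, so there are twelve
distinct bonds with $z_i=z_{i+3}\in\{0,\infty\}$ for some $i$. Put
$u_i=z_i/z_{i+3}$. For $i=2,3$ there is exactly one bond $W_i$ with
$(z_i,z_{i+3})=(\infty,0)$, and for $i=1$ there is at most one. We have
$W_2=\sigma(W_3)$. The bond $W_3$ belongs to
$\ell_3^{+-}\approx-2.662-1.265\ci$ and $\ell_6^{-+}\approx0.867-1.265\ci$.
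Formula \eqref{eq:z} gives
\begin{equation}\label{eq:num}
a:=u_1(W_3)\approx0.309-1.396\ci,\qquad |u_2(W_3)|\approx0.937,
\end{equation}
and it shows that $|z_2(W_1)|$ can only be about $1.583$ or $4.259$.

On $K$, equation \eqref{eq:entries} gives
$u_1=P_{-+}P'_{+-}/(P_{+-}P'_{-+})$ in primal parts, and similarly for $u_2$
and $u_3$. Together with \eqref{eq:z}, this determines the limit of $u_i$
along any curve through a bond with $z_i=z_{i+3}=\infty$. At the two such
bonds, the limits satisfy
\begin{equation}\label{eq:lim}
u_1^{\pm1}\approx0.011+2.068\ci\quad(i=1),\qquad
|u_i|\approx0.474\text{ and }0.966\quad(i=2,3).
\end{equation}
Passing to the conjugate bond replaces each value $u$ by $1/\overline u$.

\emph{Existence of a curve.} If $\mathcal K$ were finite, it would consist of
the twelve bonds above and $W_2,\overline W_2,W_3,\overline W_3$. Let $F_i$
be a nonzero linear combination of $x_i^+x_{i+3}^-$ and $x_i^-x_{i+3}^+$.
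Choose the three forms so that
$F_1(\overline W_3)=F_2(W_2)=F_3(\overline W_2)=0$. Then $F_1F_2F_3$ vanishes
at fifteen of the points. It does not vanish at $W_3$, because $|a|\ne1$.
This contradicts Lemma~\ref{lem:cb}. So $K$ has a curve component $C$.

\emph{Uniqueness.} If $u_i$ is constant on $C$, then so is $z_i$. Otherwise
$u_i$ would take the same value at a pole and at a zero of $z_i$, against
\eqref{eq:lim}. Suppose that $u_2$ and $u_3$ are both constant. Then $z_2$ is
constant and $u_1$ is not. So $C$ passes through $W_1$ and $\overline W_1$,
which contradicts $|z_2(W_1)|>1$. By symmetry we may therefore assume that
$u_3$ is not constant. Then $C$ passes through $W_3$ and $\overline W_3$, and
by \eqref{eq:num} neither $u_1$ nor $u_2$ is constant. Hence $k_i^-=1$ for all
$i$. By Lemma~\ref{lem:bonds}.b), $C$ is the only curve component. In
particular, it is invariant under conjugation. The divisor of $u_i$ is
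$2W_i-2\overline W_i$.

\emph{The genus.} Suppose that $C$ is rational. Then $u_i=v_i^2$ with $v_i$ of
degree one, and conjugation acts by $v_i\mapsto\pm1/\overline{v_i}$. With
$v_0=v_1(W_2)$, this implies
$|v_2|=|1\pm\overline{v_0}v_1|/|v_1-v_0|$. Since $v_0^2=1/a$, we obtain
\[
|u_2(W_3)|=\frac{2|a|\pm2\operatorname{Re}a}{|1\pm a|^2}
\]
for some choice of the two signs. The four values are about $0.612$, $0.924$,
$0.950$ and $1.434$. This contradicts \eqref{eq:num}.

Suppose that $C$ has genus one. The classes $\eta_i=[W_i-\overline W_i]$ are
nonzero and have sum zero, so they are the three points of order two. But all
classes $[W-\overline W]$ with $W\in C$ lie in one coset of a circle subgroup,
namely the image of $\eta\mapsto\eta-\overline\eta$. Such a coset contains at
most two points of order two.

So the genus is at least two. As in the proof of Lemma~\ref{lem:nine},
$k_i^-=1$ forces $k_i^+=2$. Hence $\deg z_i=3$ and the genus is two. For a
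general value of $z_1$ on the unit circle, conjugation permutes the three
points of $C$ with this value, so it fixes one of them. Thus $C$ has
infinitely many real points.
\end{proof}

\section{Conclusion}

Every closed 6R linkage with a configuration curve of genus at least two
belongs to one of the four classes in Theorem~\ref{thm:main}. For linkages
with nonzero offsets and no parallel consecutive axes, the maximal genus is
exactly two. This is still less than a full classification of mobile 6R
linkages. We have not treated the genera zero and one, and we have described
class d) by equations without decomposing it into irreducible families.

\end{document}
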